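\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Failure of the tangential cone condition\\ for elliptic inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We combine the counting argument by which Mandache, Di Cristo and Rondi proved exponential instability with a second order analysis of the forward map. We deduce that the tangential cone condition, the standard hypothesis in the convergence theory of iterative regularization, is false for electrical impedance tomography and for inverse medium scattering. It fails at every bounded coefficient, in every $C^\infty$ neighbourhood and for every nontrivial linear measurement, and no H\"older relaxation of it holds on any neighbourhood. We also show that no weighted average of a $C^m$ conductivity, not even its mean value, can be recovered with better than logarithmic stability, and we find the exact exponent at the homogeneous conductor.
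\end{abstract}

\section{Introduction}

The identification of a coefficient in an elliptic equation amounts to solving a nonlinear equation $\cF(x)=y$, where $x$ is the coefficient and $y$ the measured data. Two basic examples are the \emph{inverse conductivity problem} of A.~P.~Calder\'on \cite{Cal}, also called electrical impedance tomography, and the \emph{inverse medium scattering problem} at a fixed frequency, see \cite{CK}.

In practice such equations are solved by iterations of Landweber or Newton type, which replace $\cF$ by its linearization at each step. For an ill-posed problem the usual quadratic bound on the Taylor remainder does not justify this, because the remainder may be much larger than the misfit in the data. M.~Hanke, A.~Neubauer and O.~Scherzer \cite{HNS} therefore based their convergence analysis on the \emph{tangential cone condition}
\begin{equation}\label{tcc}
\|\cF(\tilde x)-\cF(x)-\cF'(x)(\tilde x-x)\|\leq\eta\|\cF(\tilde x)-\cF(x)\|,
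\end{equation}
required with $\eta<1/2$ for $x$, $\tilde x$ near the solution. It has become the standard hypothesis of the subject, see \cite{KNS}. Weaker versions, stated in terms of scalar products, are discussed in \cite{Sch,Kin}. A very weak one is
\begin{equation}\label{weak}
\bigl(\cF'(x)(\tilde x-x),\,\cF(\tilde x)-\cF(x)\bigr)\geq0 .
\end{equation}
One may also relax \eqref{tcc} by asking only that
\begin{equation}\label{relaxed}
\|\cF'(x)(\tilde x-x)\|\leq\omega\bigl(\|\cF(\tilde x)-\cF(x)\|\bigr)
\end{equation}
for some H\"older modulus of continuity $\omega$.

Condition \eqref{tcc} is known for several problems with interior measurements. For impedance tomography, A.~Lechleiter and A.~Rieder \cite{LR} proved it on finite dimensional spaces of conductivities, and S.~Kindermann \cite{Kin} proved it for pairs of conductivities satisfying additional assumptions, such as monotonicity. Whether it holds on a full neighbourhood, in a space of sufficiently smooth functions, has to our knowledge remained open. The same is true for medium scattering, where iterative methods were studied in \cite{Hoh}.

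A related question concerns the coarse features of a conductivity. The whole conductivity is determined with logarithmic stability, \cite{Ale}. In the linearized problem, however, the mean value and each Fourier mode are determined with Lipschitz stability, \cite{Cal}. It is natural to hope for at least a H\"older estimate for these quantities in the nonlinear problem, and \eqref{relaxed} would give one at the homogeneous conductor. For recent work on low Fourier modes of potentials we refer to \cite{LTS}.

We answer both questions in the negative. Our tool is the counting argument of N.~Mandache \cite{Man}, which rests on the work of A.~N.~Kolmogorov and V.~M.~Tihomirov \cite{KT}. It was made into a general method by M.~Di Cristo and L.~Rondi \cite{DR} and extended to rough coefficients by H.~Koch, A.~R\"uland and M.~Salo \cite{KRS}. Up to an error $\delta$, the data are described by a number of parameters which is a power of $|\log\delta|$. Hence, among all the coefficients obtained by adding or omitting many small bumps, two have exponentially close data.

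By itself this says nothing about $\cF'$. Our observation is that, if the bumps are radial and have mean zero, the Taylor remainder can be computed to leading order for \emph{every} well separated pair in the family. It is a multiple of one fixed element of the data space, and it is only polynomially small. It therefore does not matter which pair the counting selects. The computation is a local form of the second order formula for composite materials, see \cite{HS,Tar}.

For averages we need more, namely a nonconstant conductivity whose data are exponentially close to those of a constant one. We obtain it by doing the count after a change of unknown, due to B.~Simon \cite{Sim}, which makes the radial problem exactly linear. This change of unknown was used for the Calder\'on problem in \cite{DMMN}. Layered conductivities with vanishing data up to a given order appear in \cite{AKLL,SD}. What matters here is a sharp lower bound on their size under a $C^m$ constraint.

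We do not prove that the Landweber iteration diverges. We prove that the usual hypothesis for its convergence is false, and that the usual consequence of this hypothesis, the decrease of the error at each step, is false as well.

The paper is organized as follows. All the results are stated in Section~\ref{ressec}: the conductivity problem in Subsection~\ref{condsub}, averages in Subsection~\ref{avsub} and scattering in Subsection~\ref{scatsub}. Section~\ref{abssec} contains an abstract theorem which isolates the counting argument. In Section~\ref{solsec} we establish the facts we need on solutions of elliptic equations. The proofs are completed in Section~\ref{proofsec}.

\section{Statement of the results}\label{ressec}

Throughout, $\Omega\subset\R^N$, $N\geq2$, is a bounded Lipschitz domain. Perturbations of a coefficient are real valued and compactly supported in $\Omega$. The letters $C$ and $c$ denote positive constants which may change from line to line.

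Given a separable Hilbert space $H$ with orthonormal basis $\{v_j\}$, let $\cS$ be the space of bilinear forms $S$ on $H$ with finite Hilbert--Schmidt norm $\|S\|=(\sum_{i,j}|S(v_i,v_j)|^2)^{1/2}$. We regard $\cS$ as a real Hilbert space. In each problem the complete data are given by a map $F$ with values in $\cS$.

\begin{defin}
A \emph{measurement} is a bounded linear map $\cM$ from $\cS$ to a normed space $Y$. It is \emph{nontrivial} at a coefficient $x$ if $\cM F'(x)p\neq0$ for some bounded perturbation $p$.
\end{defin}

Conditions \eqref{tcc}--\eqref{relaxed} refer to $\cF=\cM F$, and in \eqref{weak} $Y$ is a real Hilbert space. This covers complete data with the Hilbert--Schmidt or the operator norm, data on parts of the boundary, and finitely many measurements.

\subsection{Inverse conductivity problem}\label{condsub}

A \emph{conductivity} is a function $\gamma\in L^\infty(\Omega)$ with positive essential infimum. We fix a conductivity $\gamma_0$, and denote by $u^\gamma_f$ the solution of $\mathrm{div}(\gamma\nabla u)=0$ in $\Omega$ with boundary datum $f\in H$. We treat two cases together.

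In the \emph{Dirichlet case} $H=H^{1/2}(\partial\Omega)$ and $F(\gamma)=\Lambda(\gamma)-\Lambda(\gamma_0)$, where $\Lambda$ is the Dirichlet-to-Neumann map. In the \emph{Neumann case} $H$ consists of the elements of $H^{-1/2}(\partial\Omega)$ with mean zero, $\int_{\partial\Omega}u^\gamma_f=0$, and $F(\gamma)=\mathcal N(\gamma_0)-\mathcal N(\gamma)$, where $\mathcal N$ is the Neumann-to-Dirichlet map. Conditions \eqref{tcc}--\eqref{relaxed} are not affected by the sign or by the constant term. We shall see that $F$ and $F'$ take values in $\cS$ on compactly supported perturbations.

\begin{prop}\label{pointprop}
Let $\gamma_0$ be any conductivity and let $\cM$ be nontrivial at $\gamma_0$. There exists $G\in\cS$, with $\cM G\neq0$, having the following property. For every $\tau\in\R$ there are numbers $E_n>0$ and functions $p_n\to0$ in $C_c^\infty(\Omega)$ such that $\gamma_n=\gamma_0+p_n$ satisfies
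\begin{equation}\label{limits}
\frac{F(\gamma_n)-F(\gamma_0)}{E_n}\to(\tau-1)G,\quad
\frac{F'(\gamma_0)p_n}{E_n}\to\tau G,\quad
\frac{F'(\gamma_n)p_n}{E_n}\to(\tau-2)G .
\end{equation}
\end{prop}

Taking $\tau=1$, we see that \eqref{tcc} fails for every constant $\eta$, even if one of $x$, $\tilde x$ is frozen at $\gamma_0$. Taking $\tau=1/2$ and $\tau=3/2$, we see that \eqref{weak} fails with $x=\gamma_0$ and with $\tilde x=\gamma_0$, respectively.

\begin{oss}
Let $\tau=3/2$ and let $\gamma_0$ be the true conductivity. Consider any Hilbert space of perturbations which contains the $p_n$ and on which $\cF'$ is bounded. The Landweber step with exact data and length $t>0$ is $\gamma_n^+=\gamma_n-t\cF'(\gamma_n)^*(\cF(\gamma_n)-\cF(\gamma_0))$. For large $n$,
$$\|\gamma_n^+-\gamma_0\|^2-\|\gamma_n-\gamma_0\|^2\geq-2t\bigl(\cF'(\gamma_n)p_n,\,\cF(\gamma_n)-\cF(\gamma_0)\bigr)>0 .$$
So there are starting points arbitrarily near the solution from which a step of any length increases the error.
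\end{oss}

The next result shows that a modulus $\omega$ for which \eqref{relaxed} holds on a $C^m$ neighbourhood of $\gamma_0$ is at best logarithmic.

\begin{prop}\label{expprop}
Let $\gamma_0$ and $\cM$ be as above, and fix an integer $m\geq1$ and $\beta>0$. There are $c,\delta_0>0$ such that, for $0<\delta<\delta_0$, there exist conductivities $\gamma_1$, $\gamma_2$ with $\gamma_i-\gamma_0\in C_c^\infty(\Omega)$, $\|\gamma_i-\gamma_0\|_{C^m}\leq\beta$ and
$$\|F(\gamma_2)-F(\gamma_1)\|\leq\delta,\qquad
\|\cM F'(\gamma_1)(\gamma_2-\gamma_1)\|\geq c|\log\delta|^{-2m(2N+3)/N}.$$
\end{prop}

Both propositions are proved in Subsection~\ref{condproof}.

\subsection{Averages of the conductivity}\label{avsub}

Here $\gamma_0\equiv1$, so that $\|F(1+h)\|$ is the distance of the data of $1+h$ from those of the homogeneous conductor.

\begin{prop}\label{avprop}
Fix an integer $m\geq3$, $\beta>0$ and a nonzero signed Radon measure $\phi$ on $\Omega$. There are $c,\delta_0>0$ and a compact set $K\subset\Omega$ such that, for $0<\delta<\delta_0$, there exists $h$ supported in $K$ with $\|h\|_{C^m}\leq\beta$, $|h|\leq1/2$ and
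$$\|F(1+h)\|\leq\delta,\qquad\Bigl|\int h\,d\phi\Bigr|\geq c|\log\delta|^{-2m}.$$
\end{prop}

For smooth weights the exponent cannot be improved.

\begin{prop}\label{upperprop}
Fix an integer $m>1+N/2$, a compact set $K\subset\Omega$ and $\phi\in C^\infty(\Omega)$. There are $\beta,C,\delta_0>0$ such that, if $h$ is supported in $K$, $\|h\|_{C^m}\leq\beta$ and $\|F(1+h)\|\leq\delta<\delta_0$, then
$$\Bigl|\int h\phi\Bigr|+\|F'(1)h\|\leq C|\log\delta|^{-2m}.$$
\end{prop}

If $f$ is the boundary datum of the function $x_1$, then $(F'(1)h)(f,f)=\int h$. Thus $|\log\delta|^{-2m}$ is also the optimal modulus in \eqref{relaxed} for complete data, when $x$ is frozen at the homogeneous conductor. The proofs are in Subsection~\ref{avproof}.

\subsection{Inverse scattering problem}\label{scatsub}

Let $N\in\{2,3\}$ and fix a wave number $\kappa>0$. For a real, bounded, compactly supported $q$, let $u^q(x,\omega)$, $\omega\in S^{N-1}$, be the solution of $-\Delta u+qu=\kappa^2u$ in $\R^N$ such that $u-\rme^{\rmi\kappa\omega\cdot x}$ is outgoing. The refractive index is $1-q/\kappa^2$. The far-field patterns satisfy the standard identity, see \cite{CK},
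\begin{equation}\label{ffid}
u_\infty^{\tilde q}(-\omega',\omega)-u_\infty^{q}(-\omega',\omega)=c_{N,\kappa}\int(\tilde q-q)\,u^q(x,\omega)\,u^{\tilde q}(x,\omega')\,dx,
\end{equation}
with $c_{N,\kappa}\neq0$. We fix $q_0$ and set $F(q)(\omega,\omega')=c_{N,\kappa}^{-1}(u^q_\infty-u^{q_0}_\infty)(-\omega',\omega)$. Here $H=L^2(S^{N-1})$ and $\cS=L^2(S^{N-1}\times S^{N-1})$.

\begin{prop}\label{scatprop}
For every $q_0$ and every measurement which is nontrivial at $q_0$, Propositions~\ref{pointprop} and~\ref{expprop} hold with $q$ in place of $\gamma$, and with $2m+2$ in place of $2m$ in the exponent.
\end{prop}

This is proved in Subsection~\ref{scatproof}.

\section{The abstract theorem}\label{abssec}

Fix a nonzero radial function $\Phi\in C_c^\infty(\{|x|<1/2\})$ with $|\Delta\Phi|\leq1$ and $|\nabla^2\Phi|\leq1$. Let $Q$ be a cube of side $r$. Given an integer $k$, we divide $Q$ into $k^N$ equal cubes with centres $x_j$. For $s\in\{-1,0,1\}^{k^N}$ we set
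$$\Phi_s(x)=(r/k)^2\sum_js_j\,\Phi\bigl(k(x-x_j)/r\bigr),\qquad b_s=\Delta\Phi_s .$$
Then $|b_s|\leq1$ and $\|b_s\|_{C^m}\leq C(r,m)k^m$. We call $s$ \emph{full} if at least a quarter of its entries are nonzero.

In this section $\cS$ is any real Hilbert space. The map $F:\{p\in L^\infty(Q):\|p\|_\infty<3\eps_0\}\to\cS$ has a Lipschitz continuous derivative, and $F(0)=0$. We write
$$R(\tilde p,p)=F(\tilde p)-F(p)-F'(p)(\tilde p-p).$$

\begin{teo}\label{absthm}
Let $G\in\cS$ and $\theta>0$. Assume that the following hold, for some constants $C_1,d,k_0>0$ and $\mu\geq0$.
\begin{enumerate}[i\textnormal{)}]
\item For each integer $L\geq1$ there is a subspace $\cS_L$, of dimension at most $C_1L^d$, such that $F(p)$ and $F'(0)p$ are within $C_1\rme^{-L}$ of $\cS_L$ whenever $\|p\|_\infty\leq\eps_0$.
\item There is $\chi\in C_c^\infty(Q)$ with $\|F'(0)\chi-G\|\leq\theta$.
\item If $k\geq k_0$, $0<\eps\leq\eps_0$ and $s$ is full, there is a number $E$ such that $C_1^{-1}\eps^2k^{-\mu}\leq E\leq C_1\eps^2$ and
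$$\|R(p\pm\eps b_s,p)+EG\|\leq\theta E\quad\text{whenever }\|p\|_\infty\leq\eps_0 .$$
\end{enumerate}
Fix an integer $m\geq1$ and $\beta>0$, and let $X=\{p\in C_c^\infty(Q):\|p\|_{C^m}\leq\beta\}$. Then:
\begin{enumerate}[a\textnormal{)}]
\item There is $c>0$ such that, for all small $\delta>0$, there exist $p_1,p_2\in X$ and $E\geq c|\log\delta|^{-(2m+\mu)(d+1)/N}$ with
$$\|F(p_2)-F(p_1)\|\leq\delta,\qquad\|F'(p_1)(p_2-p_1)-EG\|\leq2\theta E .$$
\item For each $\tau\in\R$ there exist $p\in X$ and $E>0$ such that $F(p)$, $F'(0)p$ and $F'(p)p$ are within $(3+|\tau|)\theta E$ of $(\tau-1)EG$, $\tau EG$ and $(\tau-2)EG$, respectively.
\end{enumerate}
\end{teo}

The proof uses the following version of the comparison between discrete sets and nets made in \cite{Man,DR}.

\begin{lem}\label{countlem}
Assume \textnormal{i)}, and let $\Psi$ be either $F$ or the linear map $F'(0)$. There are $C_2$, $C_3$ such that, if $k^N\geq C_2L^{d+1}$ and $0<\eps\leq\eps_0$, then there exist $s,s'\in\{0,1\}^{k^N}$ with $s'-s$ full and
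$$\|\Psi(\eps b_{s'})-\Psi(\eps b_s)\|\leq C_3\rme^{-L}.$$
\end{lem}

\begin{proof}
Let $n=k^N$. By Hoeffding's inequality, at most $2^n\rme^{-n/8}$ elements of $\{0,1\}^n$ differ from a given one in fewer than $n/4$ places. Hence a maximal subset $Z\subset\{0,1\}^n$ whose distinct elements have full differences has at least $\rme^{n/8}$ elements.

The projections of the points $\Psi(\eps b_s)$ onto $\cS_L$ lie in a ball of fixed radius $C$. This ball is covered by at most $(1+2C\rme^L)^{C_1L^d}\leq\exp(C'L^{d+1})$ balls of radius $\rme^{-L}$. If $C_2>8C'$, two elements of $Z$ have projections in the same small ball. The lemma follows with $C_3=2+2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absthm}]
For large $L$, let $k$ be the least integer with $k^N\geq C_2L^{d+1}$. Let $\eps=\beta_1k^{-m}$, where $\beta_1>0$ is fixed so that $\|\eps b_s\|_{C^m}\leq\beta/2$ for all $s$. Every number $E$ given by iii) then satisfies
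\begin{equation}\label{Esize}
cL^{-(2m+\mu)(d+1)/N}\leq E\leq C_1\eps^2 .
\end{equation}
In particular $\rme^{-L}=o(E)$ and $E=o(\eps)$ as $L\to\infty$.

To prove a), take $L=\lceil\log(C_3/\delta)\rceil$ and apply the lemma to $F$. Let $p_1=\eps b_s$, $p_2=\eps b_{s'}$, and let $E$ correspond to $s'-s$. Then $\|F(p_2)-F(p_1)\|\leq C_3\rme^{-L}\leq\delta$. The other inequality follows from iii), \eqref{Esize} and the identity
$$F'(p_1)(p_2-p_1)=F(p_2)-F(p_1)-R(p_2,p_1).$$

To prove b), apply the lemma to $F'(0)$ and let $h=\eps b_{s'-s}$. By linearity $F'(0)h=o(E)$. Since $F(h)=F'(0)h+R(h,0)$ and $F'(h)h=F(h)+R(0,h)$, assumption iii) gives
$$\|F(h)+EG\|\leq\theta E+o(E),\qquad\|F'(h)h+2EG\|\leq2\theta E+o(E).$$
Let $p=h+\tau E\chi$, which belongs to $X$ for large $L$. The segment from $h$ to $p$ is within $O(\eps)$ of the origin and $F'$ is Lipschitz. Therefore
\begin{align*}
F(p)&=F(h)+\tau EF'(0)\chi+O(\eps E),\\
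F'(0)p&=\tau EF'(0)\chi+o(E),\\
F'(p)p&=F'(h)h+\tau EF'(0)\chi+O(\eps E).
\end{align*}
We conclude by using ii) and taking $L$ large.
\end{proof}

\section{Interior estimates and special solutions}\label{solsec}

We begin with the lemma which yields assumption i). It plays the role of the exponential decay of Stekloff eigenfunctions in \cite{DR}. The argument is known, see \cite{BH,KRS}, and is short enough to repeat.

\begin{lem}\label{widthlem}
Let $Q\Subset Q'$ be concentric cubes, $\gamma$ a conductivity on $Q'$ and $V\in L^\infty(Q')$. Let $f\mapsto u_f$ be a bounded linear map from $H$ to $H^1(Q')$ such that $-\mathrm{div}(\gamma\nabla u_f)+Vu_f=0$. Then $J:f\mapsto u_f|_Q\in H^1(Q)$ is a Hilbert--Schmidt operator. Moreover, for each $L\geq1$ there is an orthogonal projection $P_L$ in $H$, of rank at most $CL^{N+1}$, with $\|J(I-P_L)\|_{HS}\leq C\rme^{-L}$.
\end{lem}

\begin{proof}
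Take equally spaced concentric cubes $Q=Q_0\subset\dots\subset Q_L=Q'$. Caccioppoli's inequality gives $\|u_f\|_{H^1(Q_{j-1})}\leq CL\|u_f\|_{L^2(Q_j)}$. Divide each $Q_j$ into $(ML)^N$ equal cubes. If $u_f$ has mean zero on all of them, Poincar\'e's inequality gives $\|u_f\|_{L^2(Q_j)}\leq C(ML)^{-1}\|u_f\|_{H^1(Q_j)}$. For a large fixed integer $M$ we thus gain a factor $\rme^{-1}$ at each step.

Hence $\|Jf\|\leq C\rme^{-L}\|f\|$ on a subspace of codimension at most $M^NL^{N+1}$. So the singular values of $J$ with index larger than $M^NL^{N+1}$ are at most $C\rme^{-L}$, for every $L$. Let $P_L$ project onto the first $M^N(2L)^{N+1}$ singular vectors. Then $\|J(I-P_L)\|^2_{HS}\leq C\sum_{l\geq2L}l^{N+1}\rme^{-2l}\leq C\rme^{-2L}$.
\end{proof}

Next we record some standard identities in the setting of Subsection~\ref{condsub}. Let $W=H^1_0(\Omega)$ in the Dirichlet case and $W=H^1(\Omega)$ in the Neumann case. For conductivities $\gamma$ and $\tilde\gamma=\gamma+h$, the function $w_f=u_f^{\tilde\gamma}-u_f^\gamma$ belongs to $W$ and
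\begin{equation}\label{weq}
\int\tilde\gamma\nabla w_f\cdot\nabla\psi=-\int h\nabla u^\gamma_f\cdot\nabla\psi\quad\text{for all }\psi\in W.
\end{equation}
In particular $\|\nabla w_f\|_{L^2}\leq C\|h\nabla u_f^\gamma\|_{L^2}$. With our choice of signs, Green's formula gives in both cases
\begin{equation}\label{aless}
(F(\tilde\gamma)-F(\gamma))(f,g)=\int h\nabla u_f^\gamma\cdot\nabla u_g^{\tilde\gamma}.
\end{equation}
Consequently $(F'(\gamma)h)(f,g)=\int h\nabla u_f^\gamma\cdot\nabla u_g^\gamma$. By \eqref{weq} with $\psi=w_g$, the Taylor remainder is
\begin{equation}\label{rem}
R(\tilde\gamma,\gamma)(f,g)=-\int\tilde\gamma\nabla w_f\cdot\nabla w_g .
\end{equation}

In the rest of the section $\gamma_0\equiv1$, and $\hat h(\xi)=\int h(x)\rme^{-\rmi\xi\cdot x}dx$. The next lemma combines the exponentials of \cite{Cal} with the periodic solution operator of \cite{Hah}.

\begin{lem}\label{fourlem}
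There are $c$, $C$, depending only on $\Omega$, such that
$$|\hat h(\xi)|\leq C\rme^{C|\xi|}\|F(1+h)\|+C(1+|\xi|)\|h\|_{L^2}^2\quad\text{if }(1+|\xi|)\|h\|_\infty\leq c.$$
\end{lem}

\begin{proof}
Let $\xi\neq0$, and choose $\xi'\perp\xi$ with $|\xi'|=|\xi|$. The vectors $\zeta=(\xi'-\rmi\xi)/2$ and $\zeta'=(-\xi'-\rmi\xi)/2$ satisfy $\zeta\cdot\zeta=\zeta'\cdot\zeta'=0$ and $\zeta\cdot\zeta'=-|\xi|^2/2$. We extend \eqref{aless} bilinearly to complex solutions.

If $|\xi|\leq1$, we use the boundary data of $\rme^{\zeta\cdot x}-1$ and $\rme^{\zeta'\cdot x}-1$, whose norms are $O(|\xi|)$. On these data $F'(1)h$ equals $-|\xi|^2\hat h(\xi)/2$, and the remainder \eqref{rem} is $O(|\xi|^2\|h\|_{L^2}^2)$. This gives the claim, also for $\xi=0$ by continuity.

Let $|\xi|\geq1$ and $D=\nabla+\zeta$. Choose coordinates with $\xi'=|\xi|e_1$ and $\Omega\subset(-\ell,\ell)^N$. On this cube we expand in the orthogonal basis $\rme^{\rmi n\cdot x}$, $n\in(\pi/\ell)(\mathbb Z^N+e_1/2)$. The symbol of $D\cdot D$ is $-|n|^2+n\cdot\xi+\rmi|\xi|n_1$. Its modulus is always at least $\pi|\xi|/(2\ell)$, and is at least $|n|^2/2$ if $|n|\geq2|\xi|$. Hence there is a linear operator $\mathcal K$, acting on vector fields $Z\in L^2$, with
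$$D\cdot D\mathcal KZ=D\cdot Z,\qquad\|\mathcal KZ\|_{L^2}+\|D\mathcal KZ\|_{L^2}\leq C|\xi|\|Z\|_{L^2}.$$
If $c$ is small, the equation $v=-\mathcal K(h(\zeta+Dv))$ is solved by iteration, and $\|v\|_{L^2}+\|Dv\|_{L^2}\leq C|\xi|^2\|h\|_{L^2}$. Then $u=\rme^{\zeta\cdot x}(1+v)$ solves $\mathrm{div}((1+h)\nabla u)=0$. Formula \eqref{aless}, applied to $u$ and $\rme^{\zeta'\cdot x}$, gives
$$\Bigl|\int h\,(\zeta+Dv)\cdot\zeta'\,\rme^{-\rmi\xi\cdot x}\Bigr|\leq C\rme^{C|\xi|}\|F(1+h)\|.$$
The integral equals $-|\xi|^2\hat h(\xi)/2+O(|\xi|^3\|h\|_{L^2}^2)$.
\end{proof}

We now construct the nearly invisible conductivities. Let $B$ be the unit ball, and let $F_B$ be the map $F$ for $\Omega=B$ in the Dirichlet case.

\begin{prop}\label{radprop}
Fix an integer $m\geq3$ and $\beta>0$. For every large $L$ there is a radial function $h$, supported in $\{|x|\leq1/\rme\}$, such that
\begin{equation}\label{rad1}
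\|h\|_{C^m}\leq\beta,\quad\|h\|_\infty\leq CL^{-1},\quad\|h\|_{L^2}\geq cL^{-m},\quad\|F_B(1+h)\|\leq C\rme^{-L},
\end{equation}
with $c$, $C$ independent of $L$. Moreover, with $c_0,C_0>0$ depending only on $N$ and $m$,
\begin{equation}\label{rad2}
\int h\geq c_0\|h\|_{L^2}^2,\qquad\|h\|_{H^{-2m-N}(\R^N)}\leq C_0\|h\|_{L^2}^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{First step: Simon's equation.} Let $a\in C_c^\infty(1,2)$ be real and small in $C^{m-2}$. For $t,y\geq0$ consider
\begin{equation}\label{simon}
A(t,y)=a(t+y)+\int_0^t(A*A)(z,y+t-z)\,dz,
\end{equation}
where $(A*\tilde A)(t,y)=\int_0^yA(t,y-y')\tilde A(t,y')\,dy'$. With $\lambda=m+1$, let
$$\|A\|_j=\max_{i\leq j}\,\sup_{t,y\geq0}\rme^{\lambda(t+y)}(1+y)^2|\partial_y^iA(t,y)|.$$
We have $\partial_y^i(A*\tilde A)=\sum_{l<i}\partial_y^lA(t,0)\,\partial_y^{i-1-l}\tilde A+(\partial_y^iA)*\tilde A$. So, for $i\leq j$,
$$|\partial_y^i(A*\tilde A)(z,y+t-z)|\leq C\rme^{-\lambda z}\rme^{-\lambda(t+y)}(1+y)^{-2}\|A\|_j\|\tilde A\|_j .$$
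Thus the integral in \eqref{simon} comes from a bilinear map which is bounded for each norm $\|\cdot\|_j$. The Picard iterates converge to a solution with
$$\|A\|_{m-2}\leq C\|a\|_{C^{m-2}},\qquad\|A\|_0\leq C\|a\|_\infty,\qquad\|A-a(t+y)\|_0\leq C\|a\|_\infty^2 .$$
Like all the iterates, $A$ vanishes for $t+y\leq1$. It satisfies $\partial_tA=\partial_yA+A*A$. Differentiating this equation, we find that $P(t)=A(t,0)$ is of class $C^{m-2}$, with derivatives bounded by $C\rme^{-\lambda t}\|a\|_{C^{m-2}}$.

\emph{Second step: the conductivity and its data.} For $l\geq0$ let $\nu_l=l+(N-2)/2$ and $M_l(t)=\int_0^\infty A(t,y)\rme^{-2\nu_ly}dy$. Then
\begin{equation}\label{ric}
M_l'=2\nu_lM_l+M_l^2-P,\qquad M_l(0)=\int_1^2a(y)\rme^{-2\nu_ly}dy .
\end{equation}
It follows that $\exp(-\nu_lt-\int_0^tM_l)$ solves $v''=(\nu_l^2+P)v$. Put $t=-\log|x|$. For any spherical harmonic $Y_l$ of degree $l$, the function
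$$u_l(x)=|x|^l\exp\Bigl(-\int_0^tM_l\Bigr)Y_l(x/|x|)$$
therefore solves $\Delta u=|x|^{-2}Pu$ in $B\setminus\{0\}$.

Assume $M_0(0)=0$, and set $\sigma(t)=-\int_0^tM_0$ and $\gamma=1+h=\rme^{2\sigma}$. Since $P=0$ on $[0,1]$, \eqref{ric} gives $\sigma=0$ there. It also gives
\begin{equation}\label{sigmaeq}
\sigma''-2\nu_0\sigma'+(\sigma')^2=P .
\end{equation}
Hence $|\sigma^{(i)}|\leq C\rme^{-\lambda t}\|a\|_{C^{m-2}}$ for $1\leq i\leq m$. As $\lambda>m$, the function $h$ is of class $C^m$ also at the origin, with $\|h\|_{C^m}\leq C\|a\|_{C^{m-2}}$ and $\|h\|_\infty\leq C\|a\|_\infty$.

The functions $u_l$ and $\rme^\sigma$ solve the same equation. So $\rme^{-\sigma}u_l$ solves $\mathrm{div}(\gamma\nabla u)=0$ away from the origin and, being Lipschitz, in all of $B$. Computing its normal derivative, we obtain
\begin{equation}\label{linear}
\Lambda(\gamma)Y_l=(l+M_l(0))Y_l .
\end{equation}
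The data thus depend linearly on $a$.

\emph{Third step: counting.} Fix a nonzero $\vartheta\in C_c^\infty(0,1)$ and let $k=2(L+1)$. For $s\in[-1,1]^k$ put
$$\psi(y)=\sum_{j=0}^{k-1}s_j\vartheta(k(y-1)-j),\qquad a=\eps\psi,\qquad\eps=\beta_1k^{2-m}.$$
We fix $\beta_1$ so small that the first two steps apply and give $\|h\|_{C^m}\leq\beta$. The conditions $M_0(0)=\dots=M_L(0)=0$ are $L+1$ homogeneous linear equations for $s$. Let $s$ be an extreme point of the set of their solutions in the cube. At most $L+1$ of its entries lie in $(-1,1)$, since otherwise a nonzero solution supported on those entries could be both added and subtracted. Hence $\int\psi^2\geq c$.

For $l>L$ we have $|M_l(0)|\leq C\rme^{-2l}$, so \eqref{linear} gives $\|F_B(1+h)\|\leq C\rme^{-L}$. Also $\|h\|_\infty\leq C\eps\leq CL^{-1}$. Since $P=\eps\psi+O(\eps^2)$ and $\sigma'=O(\eps)$, testing \eqref{sigmaeq} with $\psi$ gives
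$$c\eps-C\eps^2\leq\int_1^2\sigma(\psi''+2\nu_0\psi')\leq Ck^2\|\sigma\|_{L^2(1,2)} .$$
So $\|h\|_{L^2}\geq c\eps k^{-2}$ for large $L$, and \eqref{rad1} is proved.

\emph{Fourth step: proof of \eqref{rad2}.} Let $w_i$ be given by \eqref{weq} for the conductivities $1$ and $1+h$ and the datum $x_i$. By \eqref{linear}, $F_B(1+h)(x_i,x_i)=0$. Hence \eqref{rem} and \eqref{weq} give
$$\int h=\int(1+h)|\nabla w_i|^2\geq c\|\partial_ih\|^2_{H^{-1}(B)}\geq c\|\partial_ih\|^2_{H^{-1}(\R^N)},$$
where the last inequality uses the support of $h$. Summing over $i$, we get $\int h\geq c\int|\xi|^2(1+|\xi|^2)^{-1}|\hat h|^2$. Since $|\hat h|\leq C\|h\|_{L^2}$, a small fixed ball around $\xi=0$ carries at most half of $\int|\hat h|^2$. This proves the first inequality.

For large $L$ and $|\xi|\leq L^{1/2}$, Lemma~\ref{fourlem} and \eqref{rad1} give $|\hat h(\xi)|\leq C(1+|\xi|)\|h\|_{L^2}^2$, with $C$ depending only on $N$. The other frequencies contribute at most $L^{-m-N/2}\|h\|_{L^2}$ to the $H^{-2m-N}$ norm, and this is less than $\|h\|_{L^2}^2$ for large $L$.
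\end{proof}

\section{Proofs of the main results}\label{proofsec}

\subsection{Inverse conductivity problem}\label{condproof}

\begin{proof}[Proof of Propositions~\ref{pointprop} and~\ref{expprop}]
We apply Theorem~\ref{absthm} to $p\mapsto F(\gamma_0+p)$, with $d=2N+2$ and $\mu=0$.

\emph{Assumption \textnormal{i)}.} Let $Q\Subset\Omega$ be any cube and let $6\eps_0\leq\mathrm{ess\,inf}\,\gamma_0$. Set $T_pf=\nabla u_f^{\gamma_0+p}|_Q\in L^2(Q)$. By \eqref{weq} and \eqref{aless},
\begin{equation}\label{T}
\begin{array}{c}
(F(\gamma_0+\tilde p)-F(\gamma_0+p))(f,g)=\displaystyle\int_Q(\tilde p-p)\,T_pf\cdot T_{\tilde p}g,\\[8pt]
\|(T_{\tilde p}-T_p)f\|\leq C\|\tilde p-p\|_\infty\|T_0f\|,
\end{array}
\end{equation}
with $C$ independent of $Q$. By Lemma~\ref{widthlem}, $T_0$ is Hilbert--Schmidt. So $F$ takes values in $\cS$ and has a Lipschitz derivative. The same holds with $Q$ replaced by any compact subset of $\Omega$, by a covering argument.

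The values of the forms $F(\gamma_0+p)$ and $F'(\gamma_0)p$ at $(f,g)$ are bounded by $C\|T_0f\|\|T_0g\|$. Any such form $S$ is within $C\|T_0\|_{HS}\|T_0(I-P_L)\|_{HS}\leq C\rme^{-L}$ of $S(P_L\cdot,P_L\cdot)$. The latter forms lie in a space of dimension at most $CL^{2N+2}$.

\emph{Choice of $G$ and assumption \textnormal{ii)}.} By Lemma~\ref{widthlem}, $\nabla u_f^{\gamma_0}(x)=U(x)f$, where $U$ is a locally square integrable function with values in the Hilbert--Schmidt operators from $H$ to $\R^N$. Let $G_x(f,g)=U(x)f\cdot U(x)g$. Then $F'(\gamma_0)p=\int p(x)G_x\,dx$. Since $\cM$ is nontrivial, $\cM G_x\neq0$ on a set of positive measure.

By the Lebesgue differentiation theorem, this set contains a point $z$ such that $\bar\gamma=\gamma_0(z)>0$ and, for the cube $Q$ of centre $z$ and side $r$,
$$o_r^2:=\frac1{|Q|}\int_Q\bigl(\|U-U(z)\|_{HS}^2+|\gamma_0-\bar\gamma|^2\bigr)\to0\quad\text{as }r\to0 .$$
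We set $G=G_z$. Take $\chi\in C_c^\infty(Q)$ with $0\leq\chi\leq2/|Q|$ and $\int\chi=1$. For small $r$ we have $\|F'(\gamma_0)\chi-G\|\leq Co_r$. Here and in the next step $C$ is independent of $r$, $\eps_0$, $\eps$, $k$, $s$ and $p$.

\emph{Assumption \textnormal{iii)}.} Let $\gamma=\gamma_0+p$, $h=\eps b_s$ and $\tilde\gamma=\gamma+h$. For $e\in\R^N$ let $\psi_e=\eps\,e\cdot\nabla\Phi_s$. The field $\nabla\psi_e-he$ is divergence free and compactly supported in $Q$, and $|\nabla\psi_e|\leq\eps|e|$. The bumps are radial and have disjoint supports, so
\begin{equation}\label{iso}
\int\nabla\psi_e\cdot\nabla\psi_{e'}=\int h\,e\cdot\nabla\psi_{e'}=\frac{e\cdot e'}N\int h^2 .
\end{equation}
We compare $w_f$ with $w_f^0=-\bar\gamma^{-1}\psi_{U(z)f}$. By \eqref{weq}, for $\psi\in W$,
$$\int\tilde\gamma\nabla(w_f-w^0_f)\cdot\nabla\psi=-\int_Qh\,(T_pf-U(z)f)\cdot\nabla\psi-\int_Q(\tilde\gamma-\bar\gamma)\nabla w_f^0\cdot\nabla\psi .$$
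We take $\psi=w_f-w_f^0$, let $f$ run through an orthonormal basis $\{v_j\}$ and use \eqref{T}. This gives
$$\sum_j\|\nabla(w_{v_j}-w^0_{v_j})\|_{L^2}^2\leq C\eps^2(o_r+\eps_0)^2|Q| .$$
Also $\sum_j|\nabla w^0_{v_j}|^2\leq C\eps^2$ pointwise in $Q$. So in \eqref{rem} we may replace $w$ by $w^0$, and then $\tilde\gamma$ by $\bar\gamma$, with an error of at most $C\eps^2(o_r+\eps_0)|Q|$ in $\cS$. By \eqref{iso},
$$\|R(\tilde\gamma,\gamma)+EG\|\leq C\eps^2(o_r+\eps_0)|Q|,\qquad E=\frac1{N\bar\gamma}\int h^2 .$$
The number $E$ is the same for $s$ and $-s$. If $s$ is full, then
$$\tfrac14\eps^2|Q|\,\|\Delta\Phi\|_{L^2}^2\leq\int h^2\leq\eps^2|Q|.$$
Thus, for any $\theta>0$, ii) and iii) hold once $r$ and $\eps_0$ are small enough.

\emph{Conclusion.} Choose $\theta$ with $4\theta\|\cM\|\leq\|\cM G\|$. Then part a) of Theorem~\ref{absthm} is Proposition~\ref{expprop}. Since $G$ does not depend on $\theta$, part b) with $\theta=\beta=1/n$ and $m=n$ gives Proposition~\ref{pointprop}.
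\end{proof}

\subsection{Averages of the conductivity}\label{avproof}

\begin{proof}[Proof of Proposition~\ref{avprop}]
Choose a nonnegative mollifier $j$, of unit mass and small support, and a point $z$ at which the smooth function $\phi_1(x)=\int j(x'-x)\,d\phi(x')$ does not vanish. Let $h$ be given by Proposition~\ref{radprop}, with $\beta\rho^m$ in place of $\beta$, and let $h_\rho(x)=h((x-z)/\rho)$. Here $\rho<1$ is small. The derivatives of $\phi_1(z+\rho\,\cdot)-\phi_1(z)$, of orders $0$ to $2m+N$, are $O(\rho)$ on $B$. Hence \eqref{rad2} gives
$$\Bigl|\int h_\rho\phi_1\Bigr|\geq\rho^N\bigl(c_0|\phi_1(z)|-CC_0\rho\bigr)\|h\|_{L^2}^2 .$$
Since $c_0$ and $C_0$ do not depend on $\rho$, we can fix $\rho$ so that the right-hand side is at least $cL^{-2m}$ for all large $L$. Now
$$\int h_\rho\phi_1=\int j(y)\int h_\rho(x-y)\,d\phi(x)\,dy.$$
So some translate $\tilde h=h_\rho(\cdot-y)$, with $y$ in the support of $j$, satisfies $|\int\tilde h\,d\phi|\geq cL^{-2m}$.

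Let $B'\Subset\Omega$ be the ball of centre $z+y$ and radius $\rho$. By \eqref{aless}, applied in $\Omega$ and in $B'$, the number $F(1+\tilde h)(f,g)$ is the value of $F_{B'}(1+\tilde h)$ on the traces of $u_f^1$ and $u_g^{1+\tilde h}$ on $\partial B'$. These traces depend boundedly on $f$ and $g$, uniformly in $L$ and $y$. By \eqref{rad1} and scaling, $\|F(1+\tilde h)\|\leq C\rme^{-L}$. It remains to take $L=\lceil\log(C/\delta)\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upperprop}]
Let $\beta\leq1$ and $\alpha=\|h\|_{L^2}>0$. The constants below are independent of $\beta$, and $\alpha\leq C\beta$. By interpolation, $\|h\|_\infty\leq C\alpha^{2m/(2m+N)}$.

Let $T=M\alpha^{-1/m}$. Since $h$ is bounded in $H^m$, we can fix $M$ so that the part of $h$ with frequencies $|\xi|>T$ has $L^2$ norm at most $\alpha/2$. As $2m^2>2m+N$, Lemma~\ref{fourlem} applies to all $|\xi|\leq T$ if $\beta$ is small. It gives
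$$\alpha/2\leq C\rme^{CT}\delta+CT^{1+N/2}\alpha^2 .$$
Because $m>1+N/2$, the last term is at most $\alpha/4$ if $\beta$ is small. Hence $\delta\geq\exp(-C\alpha^{-1/m})$, that is, $\alpha\leq C|\log\delta|^{-m}$.

For small $\delta$, Lemma~\ref{fourlem} now applies to all $|\xi|\leq|\log\delta|^{1/2}$, and yields $|\hat h(\xi)|\leq C(1+|\xi|)|\log\delta|^{-2m}$ there. We may assume that $\phi$ has compact support, so that $\hat\phi$ decays faster than any power. The bound on $\int h\phi$ follows from Parseval's formula.

Finally, the function $U$ of Subsection~\ref{condproof} is now harmonic, hence bounded on $K$. By \eqref{weq} and \eqref{rem}, $\|R(1+h,1)\|\leq C\alpha^2$. Therefore $\|F'(1)h\|\leq\delta+C\alpha^2\leq C|\log\delta|^{-2m}$.
\end{proof}

\subsection{Inverse scattering problem}\label{scatproof}

\begin{proof}[Proof of Proposition~\ref{scatprop}]
We apply Theorem~\ref{absthm} to $p\mapsto F(q_0+p)$, with $d=2N+2$ and $\mu=2$. Let $q=q_0+p$, with $p$ small and supported in a cube $Q\Subset\Omega$. We use the following consequences of the well-posedness of the direct problem, \cite{CK}, and of elliptic regularity. They hold uniformly in $p$ and $\omega$. The outgoing solution of $(-\Delta+q-\kappa^2)v=g$, with $g$ supported in $\overline Q$, satisfies $\|v\|_{H^1(Q)}\leq C\|g\|_{H^{-1}(\R^N)}$. The functions $u^q$, $\nabla u^q$ and $\Delta u^q$ are bounded on $Q$, and $|u^q-u^{q_0}|\leq C\|p\|_\infty$ there.

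Set $T_pf=\int u^q(\cdot,\omega)f(\omega)\,d\omega\,|_Q$. By \eqref{ffid} and the first estimate above, \eqref{T} holds. Assumption i) follows from Lemma~\ref{widthlem} as before.

Let $G_x(\omega,\omega')=u^{q_0}(x,\omega)u^{q_0}(x,\omega')$, which is continuous in $x$. Since $F'(q_0)p=\int p(x)G_x\,dx$, there is $z\in\Omega$ with $\cM G_z\neq0$. We set $G=G_z$. Assumption ii) holds for every small cube $Q$ centred at $z$.

To check iii), let $\varphi=\eps\Phi_s$ and $h=\Delta\varphi$, so that $|\varphi|\leq C\eps k^{-2}$ and $|\nabla\varphi|\leq C\eps k^{-1}$. Write $u=u^q(\cdot,\omega)$, $u'=u^q(\cdot,\omega')$ and
$$u^{q+h}(\cdot,\omega')=u'+\varphi u'+v.$$
Then $v$ is outgoing and
$$(-\Delta+q+h-\kappa^2)v=2\,\mathrm{div}(\varphi\nabla u')-\varphi\,(2\Delta u'+hu').$$
Hence $\|v\|_{H^1(Q)}\leq C\eps k^{-2}$. By \eqref{ffid} and an integration by parts,
$$R(q+h,q)(\omega,\omega')=\int\Delta\varphi\;u\,(\varphi u'+v)=-\int|\nabla\varphi|^2uu'+O(\eps^2k^{-3}).$$
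Let $E=\int|\nabla\varphi|^2$. It is the same for $s$ and $-s$, and for fixed $Q$ and full $s$ it is comparable to $\eps^2k^{-2}$. Given $\theta$, we first choose $Q$ and $\eps_0$ so small that $\|uu'-G\|\leq\theta/2$ at every point of $Q$. We then choose $k_0$ so large that the error term has norm at most $\theta E/2$. This proves iii), and the conclusion follows as in Subsection~\ref{condproof}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ale} G.~Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal. \textbf{27} (1988), 153--172.
\bibitem{AKLL} H.~Ammari, H.~Kang, H.~Lee and M.~Lim, \emph{Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part~I}, Comm. Math. Phys. \textbf{317} (2013), 253--266.
\bibitem{BH} M.~Bebendorf and W.~Hackbusch, \emph{Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients}, Numer. Math. \textbf{95} (2003), 1--28.
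\bibitem{Cal} A.~P.~Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., 1980, 65--73.
\bibitem{CK} D.~Colton and R.~Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, 1998.
\bibitem{DMMN} T.~Daud\'e, F.~Maci\`a, C.~Mero\~no and F.~Nicoleau, \emph{Stable factorization of the Calder\'on problem via the Born approximation}, arXiv preprint, 2024.
\bibitem{DR} M.~Di Cristo and L.~Rondi, \emph{Examples of exponential instability for elliptic inverse problems}, arXiv preprint, 2003.
\bibitem{Hah} P.~H\"ahner, \emph{A periodic Faddeev-type solution operator}, J. Differential Equations \textbf{128} (1996), 300--308.
\bibitem{HNS} M.~Hanke, A.~Neubauer and O.~Scherzer, \emph{A convergence analysis of the Landweber iteration for nonlinear ill-posed problems}, Numer. Math. \textbf{72} (1995), 21--37.
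\bibitem{HS} Z.~Hashin and S.~Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962), 3125--3131.
\bibitem{Hoh} T.~Hohage, \emph{On the numerical solution of a three-dimensional inverse medium scattering problem}, Inverse Problems \textbf{17} (2001), 1743--1763.
\bibitem{KNS} B.~Kaltenbacher, A.~Neubauer and O.~Scherzer, \emph{Iterative Regularization Methods for Nonlinear Ill-Posed Problems}, de Gruyter, 2008.
\bibitem{Kin} S.~Kindermann, \emph{On the tangential cone condition for electrical impedance tomography}, Electron. Trans. Numer. Anal. \textbf{57} (2022), 17--34.
\bibitem{KRS} H.~Koch, A.~R\"uland and M.~Salo, \emph{On instability mechanisms for inverse problems}, Ars Inven. Anal. (2021), Paper No.~7; revised version, 2025.
\bibitem{KT} A.~N.~Kolmogorov and V.~M.~Tihomirov, \emph{$\eps$-entropy and $\eps$-capacity of sets in functional spaces}, Amer. Math. Soc. Transl. (2) \textbf{17} (1961), 277--364.
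\bibitem{LR} A.~Lechleiter and A.~Rieder, \emph{Newton regularizations for impedance tomography: convergence by local injectivity}, Inverse Problems \textbf{24} (2008), 065009.
\bibitem{LTS} T.~Liimatainen, W.~Trad and M.~Salo, \emph{Improved stability of low Fourier modes in inverse problems for potentials}, arXiv:2608.20673.
\bibitem{Man} N.~Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001), 1435--1444.
\bibitem{Sch} O.~Scherzer, \emph{Convergence criteria of iterative methods based on Landweber iteration for solving nonlinear problems}, J. Math. Anal. Appl. \textbf{194} (1995), 911--933.
\bibitem{Sim} B.~Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. \textbf{150} (1999), 1029--1057.
\bibitem{SD} F.~Sun and Y.~Deng, \emph{Existence and uniqueness of generalized polarization tensors vanishing structures}, Math. Ann. \textbf{394} (2026).
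\bibitem{Tar} L.~Tartar, \emph{$H$-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{115} (1990), 193--230.
\end{thebibliography}

\end{document}
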